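\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand\form[1]{\langle #1\rangle}
\newcommand\gex{\Gamma^e}
\newcommand\aga{A(\Gamma)}
\newcommand\opp{\Gamma^{\mathrm{opp}}}
\newcommand\Z{\mathbb{Z}}
\newcommand\HH{\mathcal{H}}
\newcommand\supp{\operatorname{supp}}
\newcommand\st{\operatorname{St}}
\newcommand\lk{\operatorname{Lk}}
\newcommand\ul[1]{\underline{#1}}
\newcommand\fl[1]{\lfloor #1\rfloor}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{Sharp acylindricity for the curve graph of a right-angled Artin group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim and Koberda proved that a right-angled Artin group acts acylindrically on its extension graph. We find the optimal value of each of the two constants in this theorem. For a connected defining graph on $n$ vertices, the number of elements moving two vertices by at most $r$ is bounded linearly in $r$ once the vertices are at distance $r+3$, and it can be infinite at distance $r+2$. From distance $r+50$ on, this number is at most $2(n-3)\fl{r/2}+1$. The latter bound is attained for all $n$ and $r$, and it fails at distance $r+3$. We also show that positive translation lengths are at least $2/(n-3)$, which is sharp, and that they have a common denominator for every connected defining graph.
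\end{abstract}

\maketitle

\section{Introduction}
\subsection{Overview}
This article concerns the quantitative geometry of the action of a right-angled Artin group $\aga$ on its extension graph $\gex$. Kim and Koberda introduced this graph in \cite{KK13}, and showed in \cite{KK14} that it serves $\aga$ much as the curve graph serves a mapping class group. Throughout, $\Gamma$ is a finite connected graph with $n\ge4$ vertices, $d$ is the metric on $\gex$, and $r$ is a positive integer. (With fewer vertices, $\gex$ is bounded.) The \emph{$r$--quasi-stabilizer} of two vertices $x,y$ of $\gex$ is
\[\xi(x,y;r)=\{g\in\aga: d(x,g.x)\le r\text{ and }d(y,g.y)\le r\}.\]
The central result of \cite{KK14} is that the action is \emph{acylindrical}: there are $R=R(r)$ and $N=N(r)$ such that $d(x,y)\ge R$ implies $|\xi(x,y;r)|\le N$. Their $N$ is exponential in $r$. Lee and Lee \cite{LL22} obtained a linear $N$ and showed that the quasi-stabilizer lies in a cyclic group, using a threshold $R$ of order $nr\operatorname{diam}(\Gamma)$. Our main result has thresholds that do not depend on $\Gamma$.

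\begin{thm}\label{t:main}
Let $x$ and $y$ be vertices of $\gex$.
\begin{enumerate}
\item If $d(x,y)\ge r+3$, then $|\xi(x,y;r)|\le 12\cdot 8^n r$.
\item If $d(x,y)\ge\min(r+50,\,2r+5)$, then $|\xi(x,y;r)|\le 2(n-3)\fl{r/2}+1$.
\item If $d(x,y)\ge 2r+5$, then $\xi(x,y;r)$ is contained in a cyclic subgroup.
\end{enumerate}
\end{thm}

The threshold in (1) is optimal for every $r\ge2$, the bound in (2) is optimal for every $n$ and $r$, and the coefficient $2$ in (3) is optimal. One might hope that the bound in (2) holds from the threshold in (1) on. We show that this is false. Thus the least constant that can replace $50$ lies between $4$ and $50$. We do not determine it, nor the best dependence on $n$ in (1), nor the best additive constant in (3).

For curve graphs, Bowditch \cite{Bow} proved acylindricity together with a companion theorem: translation lengths are rational with bounded denominators. For extension graphs, rationality is due to Baik, Seo and Shin \cite{BSS} and to Genevois \cite{Gen}, who bounded the denominators under additional hypotheses on $\Gamma$. We remove those hypotheses.

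We study $\gex$ through the hyperplanes of a cube complex. This point of view comes from Hagen \cite{Hag}, and it underlies the generalizations of Kim and Koberda's theorem by Behrstock, Hagen and Sisto \cite{BHS} and by Valiunas \cite{Val}. Roughly speaking, we show that an element of $\xi(x,y;r)$ is a partial translation of the ordered set of hyperplanes between $x$ and $y$, and then we count partial translations.

\subsection{Summary of results}
Table~\ref{tab} places each result beside the closest earlier one. There $D=\operatorname{diam}(\Gamma)$, and $\tau$ is the translation length of a loxodromic element.

\begin{table}[ht]
\begin{tabular}{|p{6.8cm}|p{7.4cm}|}
\hline
{\bf Earlier work} & {\bf This article}\\ \hline
$R=D(2r+4D+7)$, $N=(n4^n)^{r+2D+1}$ (\cite[Theorem 30]{KK14}) &
$R=r+3$, $N=12\cdot8^nr$ (Section~\ref{s:threshold}); no $N$ works for $R=r+2$ (Proposition~\ref{p:R})\\ \hline
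$R=D(2n+7)(r+1)+10D$, $N=2(n-2)r-1$ (\cite{LL22}) &
$R=r+50$, $N=2(n-3)\fl{r/2}+1$ (Section~\ref{s:count}); this $N$ is attained (Proposition~\ref{p:N}) and fails for $R=r+3$ (Proposition~\ref{p:both})\\ \hline
$\xi$ lies in a cyclic group from distance $D(2n+7)(r+1)+10D$ on (\cite{LL22}) &
The same from distance $2r+5$ on (Section~\ref{s:count}), but not from $2r-6$ on (Proposition~\ref{p:cyc})\\ \hline
$\tau\ge1/(n-2)$ (\cite{LL22}); examples with $\tau\le2/(n-3)$ (\cite{LL23}) &
$\tau\ge2/(n-3)$ (Theorem~\ref{t:power})\\ \hline
Bounded denominators if $\Gamma$ has girth at least six (\cite{BSS}) or no induced square (\cite{Gen}) &
Denominators at most $n^44^n$ for every $\Gamma$ (Theorem~\ref{t:denom})\\ \hline
\end{tabular}
\medskip
\caption{Comparison with earlier results}\label{tab}
\end{table}

\section{Preliminaries}
\subsection{Words and extension graphs}
The group $\aga$ is generated by $V(\Gamma)$, with the relations that adjacent vertices commute. The vertices of $\gex$ are the conjugates of the generators, and two distinct vertices are adjacent if they commute. We use the left action $g.x=gxg^{-1}$. The \emph{label} of $g.v$, for $v\in V(\Gamma)$, is $v$. In a \emph{path}, consecutive vertices are allowed to be equal.

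We write $\opp$ for the complement of $\Gamma$, and call two vertices of $\Gamma$ \emph{dependent} if they are equal or nonadjacent. Put $Z_v=\form{\st(v)}$, where $\st(v)=\{v\}\cup\lk(v)$. An element of some $Z_v$ is a \emph{star word}. A set $\Lambda\subseteq V(\Gamma)$ is a \emph{join} if it splits into two nonempty sets with each vertex of one adjacent to each vertex of the other. We then call $\form\Lambda$ a \emph{join subgroup} and its left cosets \emph{join cosets}. Every star is a join, and every element of a join subgroup is a product of two star words.

The \emph{translation length} of $g$ is $\tau(g)=\lim d(x,g^k.x)/k$, and $g$ is \emph{loxodromic} if $\tau(g)>0$. We use the following known facts; see \cite{Ser} and \cite[Sections 7 and 9]{KK14}.
\begin{itemize}
\item[(W1)] Any word can be made reduced by deleting letters. Two reduced words for $g$ differ by commutations, and so involve the same set $\supp(g)$ of generators.
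\item[(W2)] Each element has a reduced word $ug_0u^{-1}$ with $g_0$ cyclically reduced, and then $ug_0^ku^{-1}$ is reduced for $k\ge1$. Conjugate cyclically reduced elements have the same support.
\item[(W3)] An element is loxodromic if and only if it is not conjugate into a join subgroup.
\item[(W4)] The centralizer of $v\in V(\Gamma)$ is $Z_v$. The centralizer of a loxodromic element is cyclic; in particular, commuting loxodromic elements have the same centralizer.
\end{itemize}

\subsection{Hyperplanes}
The universal cover of the Salvetti complex is a CAT(0) cube complex with vertex set $\aga$. We recall its standard properties (see \cite{Sag,Hag,BHS}).
\begin{itemize}
\item[(H1)] The edges dual to a hyperplane $H$ have the form $(g,gv)$ for a single generator $v=\lambda(H)$, the \emph{label} of $H$. The vertex $\hat H=g.v$ of $\gex$ does not depend on the edge. If $H$ and $K$ are transverse, then $\hat H$ and $\hat K$ are adjacent, and so are their labels.
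\item[(H2)] The set $\HH(a,b)$ of hyperplanes separating $a$ from $b$ is in bijection with the letters of a reduced word for $a^{-1}b$. Write $H<K$ if $H$ separates $a$ from $K$. This is a partial order, whose incomparable pairs are the transverse pairs. It is generated by the order in which letters with dependent labels occur in the word. Call a vertex $p$ a \emph{cut} of $\HH(a,b)$ if it lies on a geodesic from $a$ to $b$, or equivalently if $\ul p=\HH(a,p)$ is contained in $\HH(a,b)$. Then $p\mapsto\ul p$ is a bijection from cuts to lower sets.
\item[(H3)] Each coset $Y=c\form\Lambda$ with $\Lambda\subseteq V(\Gamma)$ is convex. Each vertex $a$ has a \emph{gate} $\pi_Y(a)\in Y$, which lies on a geodesic from $a$ to any given vertex of $Y$. We have $\pi_{gY}(ga)=g\pi_Y(a)$. The set $\HH(\pi_Y(a),\pi_Y(b))$ consists of the members of $\HH(a,b)$ that cross $Y$, with the same order.
\end{itemize}
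We order cuts by inclusion. For two cuts $p,q$, each member of $\ul p\setminus\ul q$ is transverse to each member of $\ul q\setminus\ul p$. Hence \emph{if $p$ and $q$ are incomparable, then $p^{-1}q$ lies in a join subgroup.}

When measuring distances we write $H$ for $\hat H$. We say that $H$ \emph{meets} a vertex $z$ of $\gex$ if $d(z,H)\le1$, and that it meets a path if it meets one of its vertices. The \emph{carrier} of $z=g.v$ is $C(z)=gZ_v=\{h:h.v=z\}$.

\begin{lem}\label{l:carrier}
Let $z$ be a vertex of $\gex$.
\begin{enumerate}
\item If $d(z,z')\le1$, then $C(z)\cap C(z')\ne\varnothing$ and the labels of $z,z'$ are equal or adjacent.
\item A hyperplane meets $z$ if and only if it crosses $C(z)$.
\item If every member of $\HH(c,cu)$ meets $z$, then so does every hyperplane crossing $c\form{\supp(u)}$.
\item If $H$ and $K$ cross the same join coset, then $d(H,K)\le2$.
\end{enumerate}
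\end{lem}
\begin{proof}
Note that if $H$ crosses $c\form\Lambda$, then $\lambda(H)\in\Lambda$ and $\hat H\in c\form\Lambda.\lambda(H)$. This gives (4) and the ``if'' part of (2).

For (1), assume $z=v\in V(\Gamma)$ and $z'=g.v'\in Z_v$. Let $\rho:\aga\to Z_v$ be the retraction killing the other generators. Then $z'=\rho(g)\rho(v')\rho(g)^{-1}$, so $v'\in\st(v)$ and $\rho(g)\in C(z)\cap C(z')$.

If $H$ meets $z$ and $v=\lambda(H)$, choose $c\in C(z)\cap C(\hat H)$. Since $Z_v=\form v\times\form{\lk(v)}$, the hyperplane $H$ crosses the line $c\form v\subseteq C(z)$. This completes (2).

For (3), induction along a reduced word for $u$ shows that the elements $\hat H$ with $H\in\HH(c,cu)$ generate $c\form{\supp(u)}c^{-1}$. So this whole group commutes with $z$.
\end{proof}

\subsection{Paths in the extension graph}
A \emph{timing} of $\HH(a,b)$ along a path $(v_0,\ldots,v_m)$ in $\Gamma$ is an order-preserving map $t:\HH(a,b)\to\{0,\ldots,m\}$ such that $\lambda(H)\in\st(v_{t(H)})$ for all $H$. Here order-preserving means that $H\le K$ implies $t(H)\le t(K)$.

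\begin{lem}\label{l:timing}
Let $a\in C(x)$ and $b\in C(y)$.
\begin{enumerate}
\item For each path $(z_0,\ldots,z_m)$ from $x$ to $y$, there is a timing $t$ of $\HH(a,b)$ along its labels such that each $H$ meets $z_{t(H)}$.
\item Let $t$ be a timing of $\HH(a,b)$ along $(v_0,\ldots,v_m)$, and let $q_i$ be the cut $\{t\le i\}$. Then the vertices $z_i=q_i.v_i$ form a path from $a.v_0$ to $b.v_m$, and each $H$ meets $z_{t(H)}$.
\item If $H\le K$ in $\HH(a,b)$, then $d(x,H)+d(K,y)\le d(x,y)+2$.
\item If $H\le K$ in $\HH(a,b)$ and $\hat K\ne x$, then $d(x,H)\le d(x,K)$.
\end{enumerate}
\end{lem}
\begin{proof}
Each union $C(z_0)\cup\cdots\cup C(z_i)$ is connected and contains $a$. So if $K$ crosses one of these carriers and $H<K$, then $H$ crosses one of them too. The full union also contains $b$. Letting $t(H)$ be the least $i$ such that $H$ crosses $C(z_i)$, we get (1). The same observation, applied to a geodesic from $x$ to $\hat K$ with its last vertex removed, gives (4). Part (3) is (1) applied to a geodesic. For (2), put $q_{-1}=a$. Then $q_{i-1}^{-1}q_i\in Z_{v_i}$, so $z_i=q_{i-1}.v_i$ and $C(z_i)$ contains both $q_{i-1}$ and $q_i$.
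\end{proof}

\section{Star length of powers}
The number $n-3$ in Theorem~\ref{t:main} counts the edges of a tree in $\opp$. It arises from the following estimate.

\begin{lem}\label{l:tree}
Let $g$ be cyclically reduced, and let $T\subseteq\opp$ be a tree with $e$ edges and with $V(T)\subseteq\supp(g)$. Suppose that $k\ge1$, that a conjugate of $g^k$ lies in $Z_{v_1}\cdots Z_{v_m}$, and that no $\st(v_i)$ contains $V(T)$. Then $k\le e\fl{m/2}$.
\end{lem}
\begin{proof}
By (W1) and (W2), the conjugate has reduced words $ug_0^ku^{-1}$ and $w_1\cdots w_m$, where $\supp(g_0)=\supp(g)$ and $w_i\in Z_{v_i}$. For each $s\in V(T)$, mark one occurrence of $s^{\pm1}$ in $g_0$, and mark the same occurrence in all $k$ copies. Carry the marks through the commutations, and let $N_s(i)$ be the number of marked letters $s^{\pm1}$ in $w_1\cdots w_i$. Thus $N_s(0)=0$ and $N_s(m)=k$.

Orient an edge of $T$ from $s$ to $s'$ if the marked $s$ precedes the marked $s'$ in $g_0$. Since $s$ and $s'$ do not commute, their marked letters alternate in every reduced word. Therefore
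\begin{equation}\label{e:alt}
0\le N_s(i)-N_{s'}(i)\le1\quad\text{for all }i.
\end{equation}
Choose $s_i\in V(T)\setminus\st(v_i)$ and put $s_{m+1}=s_1$. As $N_{s_i}(i)=N_{s_i}(i-1)$, the following sum telescopes:
\[\sum_{i=1}^m\bigl(N_{s_{i+1}}(i)-N_{s_i}(i)\bigr)=N_{s_1}(m)-N_{s_1}(0)=k.\]
By \eqref{e:alt}, the $i$th term is at most the number of edges traversed backwards by the geodesic in $T$ from $s_i$ to $s_{i+1}$. These $m$ geodesics form a closed walk. It traverses each edge at most $m$ times, and equally often in the two directions. So each edge is traversed backwards at most $\fl{m/2}$ times.
\end{proof}

\begin{thm}\label{t:power}
Let $g$ be loxodromic and $m\ge1$. If $g^k$ is conjugate to a product of $m$ star words, or if $d(x,g^k.x)\le m$ for some vertex $x$, then $|k|\le(n-3)\fl{m/2}$. In particular, $\tau(g)\ge2/(n-3)$.
\end{thm}
\begin{proof}
If $d(x,g^k.x)\le m$, then Lemma~\ref{l:timing} puts a conjugate of $g^k$ in a product $Z_{v_0}\cdots Z_{v_m}$ with $v_0=v_m$. A further conjugate lies in $Z_{v_1}\cdots Z_{v_m}$. So it suffices to treat the first hypothesis, with $k\ge1$ and $g$ cyclically reduced.

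By (W3), the set $\supp(g)$ spans a connected subgraph of $\opp$ and lies in no star. Hence $\opp$ has a spanning tree in which every vertex outside $\supp(g)$ is a leaf. Delete all the leaves to obtain a tree $T$ with at most $n-3$ edges and with $V(T)\subseteq\supp(g)$. If $T$ were a single vertex, that vertex would be isolated in $\Gamma$. So every vertex of $\Gamma$ is adjacent in $\opp$ to a vertex of $T$, and Lemma~\ref{l:tree} applies.
\end{proof}

\section{Quasi-stabilizers and cuts}\label{s:setup}
In this section and the next two, we fix $x,y$ with $L=d(x,y)\ge r+3$ and write $\xi=\xi(x,y;r)$. Note that $\xi=\xi^{-1}$. Choose $b\in C(y)$, and put $a=\pi_{C(x)}(b)$ and $P=\HH(a,b)$. Cuts are cuts of $P$ unless we say otherwise.

\subsection{Heights}
The \emph{height} of $H\in P$ is $\eta(H)=d(x,H)$. No member of $P$ crosses $C(x)$, so $\eta\ge2$, and $\eta$ is order-preserving by Lemma~\ref{l:timing}(4). For a real number $k$, let $p_k$ be the cut $\{\eta\le k\}$.

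\begin{lem}\label{l:steps}
Let $k\le l$ be integers and let $p,q$ be cuts between $p_k$ and $p_l$. Then $p^{-1}q$ is a product of $l-k+2$ star words. If $p\le q$, these can be taken to be the successive quotients of a nondecreasing sequence of cuts from $p$ to $q$.
\end{lem}
\begin{proof}
If $p,q$ are incomparable, two star words suffice. Suppose $p\le q$, and let $t$ be the timing of $P$ given by a geodesic from $x$ to $y$. Then $|t-\eta|\le1$, so $k\le t\le l+1$ on $\ul q\setminus\ul p$. Use the cuts $\ul p\cup(\ul q\cap\{t\le i\})$ for $k-1\le i\le l+1$.
\end{proof}

\subsection{Partial translations}
For each $g\in\xi$, choose paths $\alpha=(\alpha_0,\ldots,\alpha_r)$ from $x$ to $g.x$ and $\beta=(\beta_0,\ldots,\beta_r)$ from $y$ to $g.y$. We call them the \emph{sides} of $g$. Since $d(x,y)=d(g.x,g.y)=L$, the triangle inequality gives
\begin{equation}\label{e:sides}
d(\alpha_i,\beta_j)\ge L-r+|i+j-r|\ge3.
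\end{equation}
So no hyperplane meets both sides, and $\HH(a,ga)\cap\HH(b,gb)=\varnothing$ by Lemma~\ref{l:timing}(1). Put
\[A_g=P\cap\HH(a,ga),\qquad B_g=P\cap\HH(b,gb),\qquad W_g=P\cap gP,\]
and write $A'_g=gA_{g^{-1}}$ and $B'_g=gB_{g^{-1}}$. A hyperplane belongs to an even number of the four sets $P$, $\HH(b,gb)$, $gP$, $\HH(a,ga)$. It follows that
\begin{align*}
P&=A_g\sqcup W_g\sqcup B_g,& \HH(a,ga)&=A_g\sqcup A'_g,\\
gP&=A'_g\sqcup W_g\sqcup B'_g,& \HH(b,gb)&=B_g\sqcup B'_g.
\end{align*}
The members of $A_g,B_g,A'_g,B'_g$ separate $a,b,ga,gb$ respectively from the other three points. The members of $W_g$ separate $\{a,ga\}$ from $\{b,gb\}$.

For $S\subseteq P$, let $[S]\in\Z^{V(\Gamma)}$ count the members of $S$ with each label. Hyperplanes with the same label are totally ordered. So a cut $p$ is determined by $[\ul p]$, and $p\le q$ if and only if $[\ul p]\le[\ul q]$ in each coordinate. Put $\sigma_g=[A_g]-[A_{g^{-1}}]$. We say that a cut $p$ is \emph{in the domain of $g$} if $\ul p$ contains $A_{g^{-1}}$ and misses $B_{g^{-1}}$.

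\begin{lem}\label{l:domain}
If $p$ is in the domain of $g\in\xi$, then $gp$ is a cut, and
\[\ul{gp}=A_g\sqcup g(\ul p\cap W_{g^{-1}}),\qquad[\ul{gp}]=[\ul p]+\sigma_g.\]
\end{lem}
\begin{proof}
The set $\HH(a,gp)$ is the symmetric difference of $\HH(a,ga)=A_g\sqcup A'_g$ and $\HH(ga,gp)=A'_g\sqcup g(\ul p\cap W_{g^{-1}})$. It lies in $P$ because $gW_{g^{-1}}=W_g$.
\end{proof}

\section{Acylindricity at distance $r+3$}\label{s:threshold}
We prove Theorem~\ref{t:main}(1) in two steps. First we show that each element of $\xi$ carries one join coset to another, with the pair taken from a short list. Then we recover the element from three subsets of $V(\Gamma)$. The second step is in the spirit of \cite[Section 6]{KK14}, where an element is recovered from a sequence of supports whose length grows with $r$.

\begin{lem}\label{l:list}
There is a list of $6r$ pairs of cuts such that for each $g\in\xi$, the element $p^{-1}gq$ lies in a join subgroup for some pair $(p,q)$ on the list.
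\end{lem}
\begin{proof}
Start with the pair $(p_1,p_{r+1})$. For $i=1,\ldots,r$ in turn, raise the first coordinate from $p_i$ to $p_{i+1}$ and then lower the second from $p_{r+2-i}$ to $p_{r+1-i}$, each in three steps as in Lemma~\ref{l:steps}. This produces $6r$ further pairs, which form our list. The last is $(p_{r+1},p_1)$. For every pair $(p,q)$, including the initial one, there are integers $k,k',l,l'$ with
\[p_k\le p\le p_{k'},\qquad p_l\le q\le p_{l'},\qquad k+l=r+2,\qquad k'+l'=r+3.\]

Fix $g\in\xi$. The \emph{front} of a hyperplane in $P$ is the side containing $b$, and the front of one in $gP$ is the side containing $gb$. These definitions agree on $W_g$. We have $\HH(p,gq)\subseteq\ul p\cup\HH(a,ga)\cup g\ul q\subseteq P\cup gP$. Split this set as $\HH^+\sqcup\HH^-$, where $\HH^+$ consists of the hyperplanes with $p$ in front. Observe that $p$ is in front of $A'_g$ and behind $B'_g$, while $gq$ is in front of $A_g$ and behind $B_g$. Hence
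\[\HH^+\subseteq A'_g\cup W_g\cup B_g,\qquad\HH^-\subseteq A_g\cup W_g\cup B'_g.\]

We claim that each $H\in\HH^+$ is transverse to each $K\in\HH^-$. If both lie in $P$, then $a,b,p,gq$ occupy the four quadrants of $H$ and $K$. The same argument applies if both lie in $gP$. Two cases remain, and in each we suppose that $H,K$ are not transverse.

\emph{Case 1.} $H\in A'_g$ and $K\in A_g$. The position of $b$ shows that $K<H$ in $\HH(a,ga)$. So $\eta(K)+\eta(g^{-1}H)\le r+2$ by Lemma~\ref{l:timing}(3). But $K\notin\ul p$ and $g^{-1}H\notin\ul q$, so this sum exceeds $k+l=r+2$.

\emph{Case 2.} $H\in B_g$ and $K\in B'_g$. The position of $a$ shows that $H<K$ in $\HH(b,gb)$, so $d(y,H)+d(y,g^{-1}K)\le r+2$. Also $H\in\ul p$ and $g^{-1}K\in\ul q$, so $d(x,H)+d(x,g^{-1}K)\le r+3$. Adding gives $2L\le2r+5$, a contradiction. The claim follows.

Members of $A_g$ and $A_{g^{-1}}$ have height at most $r+1$, and $p_1=a$. Hence $\HH^+$ is empty for the initial pair, and $\HH^-$ is empty for the last pair. If $\HH^+$ is empty for the last pair too, then $p^{-1}gq=1$ there. Otherwise, consider the first pair with $\HH^+\ne\varnothing$. Its members were all crossed in the most recent step, so their labels lie in a star. If $\HH^-=\varnothing$, then $p^{-1}gq$ is a star word. If not, then $\supp(p^{-1}gq)$ is a join by the claim.
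\end{proof}

\begin{lem}\label{l:coset}
Let $\Lambda$ be a join, and let $Y,Y'$ be left cosets of $\form\Lambda$. At most $2\cdot7^{|\Lambda|}$ elements $g\in\xi$ satisfy $gY'=Y$.
\end{lem}
\begin{proof}
Let $g$ be such an element. Let $I$ be the set of $i$ such that some hyperplane crossing $Y$ meets $\alpha_i$, and define $J$ in the same way for $\beta$. For $i\in I$ and $j\in J$ we have $d(\alpha_i,\beta_j)\le4$ by Lemma~\ref{l:carrier}(4), so $|i+j-r|\le1$ by \eqref{e:sides}. Hence one of $I,J$ is contained in $\{i,i+1\}$ for some $0\le i<r$. We show that at most $7^{|\Lambda|}$ elements have this property for $I$. The argument for $J$ is the same, with $a$ and $b$ exchanged.

Restrict the timing of $\HH(a,ga)$ given by $\alpha$ to $\HH(\pi_Y(a),\pi_Y(ga))$. It takes only the values $i$ and $i+1$. So there is $c\in Y$ such that all of $\HH(\pi_Y(a),c)$ meets $\alpha_i$ and all of $\HH(c,\pi_Y(ga))$ meets $\alpha_{i+1}$. Let $\Lambda_1,\Lambda_2\subseteq\Lambda$ be the sets of labels of these two families, and put
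\[Q_1=c\form{\Lambda_1}=\pi_Y(a)\form{\Lambda_1},\qquad Q'_2=\pi_{Y'}(a)\form{\Lambda_2},\qquad Q_2=c\form{\Lambda_2}=gQ'_2.\]
By Lemma~\ref{l:carrier}(3), a hyperplane crossing $Q_1$ or $Q_2$ meets $\alpha$, and so does not separate $b$ from $gb$. Put $c_1=\pi_{Q_1}(b)$, $c_2=\pi_{Q_2}(b)$ and $c'_2=\pi_{Q'_2}(b)$. Then $c_2=\pi_{Q_2}(gb)=gc'_2$.

Both $c_1$ and $c_2$ are cuts of $\HH(c,b)$. The intersection of their lower sets defines a cut $c_0$, which lies in $Q_1\cap Q_2$ by convexity. Write $c_j=c_0u_j$ for $j=1,2$. Then $u_j\in\form{\Lambda_j}$, and every vertex of $\supp(u_1)$ is adjacent to every vertex of $\supp(u_2)$. Let $\Lambda_0=\supp(u_1)\cup\supp(u_2)$, and put
\[Q=c_1\form{\Lambda_0}=c_0\form{\Lambda_0}=c_2\form{\Lambda_0},\qquad Q'=c'_2\form{\Lambda_0}=g^{-1}Q.\]
The coset $Q$ is the product of $c_0\form{\supp(u_1)}\subseteq Q_1$ and $c_0\form{\supp(u_2)}\subseteq Q_2$. So each hyperplane crossing $Q$ crosses $Q_1$ or $Q_2$, and therefore
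\[\pi_Q(b)=\pi_Q(gb)=g\,\pi_{Q'}(b).\]
Now $\Lambda_1$ determines $c_1$, and $\Lambda_2$ determines $c'_2$. Together with $\Lambda_0$, they determine $Q$ and $Q'$, and hence $g$. There are $7^{|\Lambda|}$ triples with $\Lambda_0\subseteq\Lambda_1\cup\Lambda_2\subseteq\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(1)]
If $p^{-1}gq\in\form\Lambda$, then $g$ maps $q\form\Lambda$ to $p\form\Lambda$. Lemmas~\ref{l:list} and~\ref{l:coset} give $|\xi|\le6r\sum_{\Lambda\subseteq V(\Gamma)}2\cdot7^{|\Lambda|}=12\cdot8^nr$.
\end{proof}

\section{The optimal cardinality bound}\label{s:count}
We keep the notation of Section~\ref{s:setup}. The aim now is to arrange $\xi$ in cosets of cyclic groups, so that Theorem~\ref{t:power} applies. By Lemma~\ref{l:domain}, partial translations commute wherever their compositions are defined. This is the principle behind the periodicity theorem of Fine and Wilf \cite{FW}.

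\subsection{Cyclic quasi-stabilizers}
\begin{lem}\label{l:lox}
If $L\ge r+5$ and $g,h\in\xi$ are distinct, then $hg^{-1}$ is loxodromic.
\end{lem}
\begin{proof}
Otherwise $f=hg^{-1}$ preserves a join coset $Y$. Since $\pi_Y(ha)=f\pi_Y(ga)\ne\pi_Y(ga)$, some hyperplane $H$ crossing $Y$ separates $ga$ from $ha$. Hence $H\in\HH(a,g_1a)$ for some $g_1\in\{g,h\}$. Likewise, some $K$ crossing $Y$ lies in $\HH(b,g_2b)$ with $g_2\in\{g,h\}$. By Lemma~\ref{l:timing}(3),
\[d(x,H)+d(x,g_1^{-1}H)\le r+2,\qquad d(y,K)+d(y,g_2^{-1}K)\le r+2.\]
Both $g_1^{-1}H$ and $g_2^{-1}K$ cross $g^{-1}Y=h^{-1}Y$. Adding the inequalities and applying Lemma~\ref{l:carrier}(4) twice gives $2L\le2r+8$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(3)]
Let $g,h\in\xi\setminus\{1\}$. They are loxodromic by Lemma~\ref{l:lox}, so by (W4) it suffices to show that they commute. The sets $A_{g^{-1}}$ and $A_g$ are lower sets of $P$, and $g$ maps the first cut to the second. Since $g$ is not conjugate into a join subgroup, these cuts are comparable. After inverting $g$ or $h$ if necessary, we may therefore assume $\sigma_g,\sigma_h\ge0$.

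Let $p$ be the cut $A_{g^{-1}}\cup A_{h^{-1}}$. Members of $\ul p\cup A_g$ are within $r+1$ of $x$, and members of $B_{g^{-1}}\cup B_{h^{-1}}$ are within $r+1$ of $y$. So these two sets are disjoint. In particular, $p$ is in the domains of $g$ and $h$.

We claim that $gp$ is in the domain of $h$. Since $\sigma_g\ge0$, we have $\ul{gp}\supseteq\ul p\supseteq A_{h^{-1}}$. If $\ul{gp}$ intersects $B_{h^{-1}}$, then Lemma~\ref{l:domain} gives $H\in A_{h^{-1}}$ with $gH\in B_{h^{-1}}$. These two hyperplanes meet opposite sides of $h^{-1}$, so $d(H,gH)\ge L-r-2\ge r+3$ by \eqref{e:sides}. On the other hand, $g$ is loxodromic and $P$ is finite, so some $K=g^jH$ lies in $P\setminus g^{-1}P=A_{g^{-1}}\cup B_{g^{-1}}$. Then $K$ meets a vertex $z$ on a side of $g^{-1}$, and such a vertex satisfies $d(z,g.z)\le r$. Thus $d(H,gH)=d(K,gK)\le r+2$. This contradiction proves the claim.

By symmetry, $hp$ is in the domain of $g$. The cuts $hgp$ and $ghp$ both have vector $[\ul p]+\sigma_g+\sigma_h$, so $hg=gh$.
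\end{proof}

\subsection{Quasi-stabilizers at distance $r+50$}
Assume now that $L\ge r+50$. For $g\in\xi$, define
\[\theta_g=L-d(g.x,y),\qquad m_g=(L+\theta_g)/2,\qquad m'_g=(L-\theta_g)/2.\]
Then $\theta_g$ is an integer in $[-r,r]$. A cut is \emph{$e$--close to $k$} if it lies between $p_{k-e}$ and $p_{k+e}$.

\begin{lem}\label{l:shift}
Let $g\in\xi$ and $e\ge0$, and let $p$ be a cut that is $e$--close to $k$.
\begin{enumerate}
\item If $|k-m'_g|+e\le22$, then $p$ is in the domain of $g$, and $gp$ is $(e+2)$--close to $k+\theta_g$.
\item If $|k-m_g|+e\le22$, then $p$ is in the domain of $g^{-1}$, and $g^{-1}p$ is $(e+2)$--close to $k-\theta_g$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $\theta=\theta_g$. For a hyperplane $H$, put $\delta=d(x,H)$ and $\delta'=d(g.x,H)$. Then
\[\delta-\delta'-\theta=\bigl(\delta+d(H,y)-d(x,y)\bigr)-\bigl(\delta'+d(H,y)-d(g.x,y)\bigr).\]
Both brackets are nonnegative. By Lemma~\ref{l:timing}(3), the first is at most $2$ on $P$, and the second is at most $2$ on $\HH(ga,b)=A'_g\cup W_g\cup B_g$. In particular,
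\begin{equation}\label{e:shift}
|\eta(H)-\eta(g^{-1}H)-\theta|\le2\quad\text{for }H\in W_g.
\end{equation}
On $A_g\cup A'_g$ we have $\delta+\delta'\le r+2$. So $2\delta\le r+\theta+4$ on $A_g$, and $2\delta'\le r-\theta+4$ on $A'_g$. On $B_g\cup B'_g$ we have $d(y,H)+d(g.y,H)\le r+2$, and hence $\delta+\delta'\ge2L-r-2$. So $2\delta\ge2L-r+\theta-4$ on $B_g$. On $B'_g$, the triangle inequality gives
\[2\delta'\ge d(g.x,y)+d(g.x,g.y)-(r+2)=2L-r-\theta-2.\]
Since $L-r\ge50$, we obtain
\begin{align*}
\eta&\le m_g-23\text{ on }A_g,&\eta&\ge m_g+23\text{ on }B_g,\\
\eta&\le m'_g-23\text{ on }A_{g^{-1}},&\eta&\ge m'_g+23\text{ on }B_{g^{-1}}.
\end{align*}
In (1), the second line shows that $p$ is in the domain of $g$. The first line and \eqref{e:shift} show that $\eta\le k+\theta+e+2$ on $\ul{gp}=A_g\cup g(\ul p\cap W_{g^{-1}})$. They also show that $\eta>k+\theta-e-2$ on its complement $B_g\cup g(W_{g^{-1}}\setminus\ul p)$. For (2), exchange the two lines.
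\end{proof}

List the elements of $\xi$ in nondecreasing order of $\theta$. Break the list into \emph{blocks} wherever $\theta$ increases by $19$ or more from one element to the next.

\begin{lem}\label{l:block}
A block with more than one element lies in a coset $\form fg$ with $f$ loxodromic. If the extreme values of $\theta$ on a block differ by $u$, then the block has at most $(n-3)(\fl{u/2}+4)+1$ elements.
\end{lem}
\begin{proof}
Let $g_-,g,g_+$ be consecutive in a block, and put $u_\pm=\theta_{g_\pm}-\theta_g$. Then $-18\le u_-\le0\le u_+\le18$ and $m'_{g_\pm}=m'_g-u_\pm/2$. Let $p=p_{m'_g}$, and apply Lemma~\ref{l:shift} three times. First, $g_\pm p$ is $2$--close to $m_g+u_\pm$. Next, $g^{-1}g_\pm p$ is $4$--close to $m'_g+u_\pm$. Finally, this cut is in the domain of $g_\mp$, because $|u_\pm+u_\mp/2|+4\le22$. By Lemma~\ref{l:domain}, the cuts $g_-g^{-1}g_+p$ and $g_+g^{-1}g_-p$ have the same vector. So $g_-g^{-1}$ and $g_+g^{-1}$ commute. By Lemma~\ref{l:lox} and (W4), all quotients of consecutive elements in the block have the same cyclic centralizer $\form f$. This proves the first assertion.

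Now let $g,h$ lie in the block with $\theta_g\le\theta_h$, and put $q=p_{m'_g}$ and $q'=p_{m'_h}$. The element $hg^{-1}$ is conjugate to $(gq)^{-1}(hq')\cdot(q')^{-1}q$. By Lemma~\ref{l:shift}, both $gq$ and $hq'$ are cuts between $p_{\fl{m_g}-2}$ and $p_{\fl{m_h}+2}$. By Lemma~\ref{l:steps}, this conjugate is a product of
\[(\fl{m_h}-\fl{m_g}+6)+(\fl{m'_g}-\fl{m'_h}+2)=\theta_h-\theta_g+8\le u+8\]
star words. If $hg^{-1}=f^k$, then Theorem~\ref{t:power} gives $|k|\le(n-3)(\fl{u/2}+4)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(2)]
We may assume $\xi\ne\{1\}$. If $L\ge2r+5$, or if $L\ge r+50$ and there is only one block, then $\xi\subseteq\form f$ for some loxodromic $f$. The bound then follows from Theorem~\ref{t:power}.

Otherwise there are $j\ge2$ blocks. Their values of $u$ sum to at most $2r-19(j-1)$, so their values of $\fl{u/2}$ sum to at most $r-\lceil19(j-1)/2\rceil\le r-5j$. Lemma~\ref{l:block} gives
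\[|\xi|\le(n-3)(r-j)+j\le(n-3)(r-1)+1\le2(n-3)\fl{r/2}+1.\qedhere\]
\end{proof}

\section{Sharpness of the constants}
\subsection{Each constant separately}
\begin{prop}\label{p:R}
For each $r\ge2$, there are $\Gamma$, $x$ and $y$ such that $d(x,y)=r+2$ and $\xi(x,y;r)$ is infinite. If $r$ is even, then any $\Gamma$ that is not a join will do.
\end{prop}
\begin{proof}
If $\Gamma$ is not a join, then $\gex$ is unbounded by (W3). For even $r$, take a geodesic of length $r+2$ from $x$ to $y$, with midpoint $z$. Every power of $z$ fixes the neighbors of $z$, and so lies in $\xi(x,y;r)$.

For $r\ge3$, take disjoint cycles $(x_i)$ and $(y_i)$ indexed by $\Z/r\Z$, and add vertices $z_i$ adjacent only to $x_i$ and $y_i$. Put $g=z_1\cdots z_{r-1}$, $x=x_0$ and $y=g.y_0$. Timings along the two cycles show that $g$ moves $x_0$ and $y_0$ by at most $r$. As $z_0$ fixes both, $gz_0^j\in\xi(x,y;r)$ for all $j$. By Lemma~\ref{l:timing}(1), the labels on a path from $x$ to $y$ visit the indices $0,1,\ldots,r-1,0$ in order. So at least $r$ edges change the index. At least two further edges are needed to pass from one cycle to the other. Thus $d(x,y)\ge r+2$, and equality holds by Theorem~\ref{t:main}(1).
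\end{proof}

The next example is adapted from Lee and Lee \cite[Theorem B]{LL23}.

\begin{prop}\label{p:N}
Let $\opp$ be the path $(v_1,\ldots,v_n)$. For each $r$, there are vertices $x,y$ arbitrarily far apart with $|\xi(x,y;r)|=2(n-3)\fl{r/2}+1$. Moreover, some element has translation length $2/(n-3)$.
\end{prop}
\begin{proof}
Put $\ell=n-3$ and $g=v_2\cdots v_{n-1}$. The support of $g$ is connected in $\opp$ and lies in no star, so $g$ is loxodromic. Let $1\le k\le\ell\fl{r/2}$. For $0\le i\le\ell$ and $0\le j<k$, give the letter $v_{i+2}$ in the $(j+1)$st factor of $g^k$ the time
\[t(i,j)=1+\fl{j/\ell}+\fl{(i+j)/\ell}\le2\fl{r/2}.\]
Both $j$ and $i+j$ are order-preserving, and hence so is $t$. The letter $v_2$ receives odd times, $v_{n-1}$ receives even times, and the other letters lie in $\st(v_1)\cap\st(v_n)$. So $t$ is a timing along $(v_1,v_n,v_1,\ldots,v_1)$, and $d(v_1,g^{\pm k}.v_1)\le r$. Take $x=v_1$ and $y=g^M.v_1$ with $M$ large. Theorems~\ref{t:main}(2) and~\ref{t:power} supply the reverse inequalities.
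\end{proof}

\begin{prop}\label{p:cyc}
Let $\Gamma$ be the path $(v_1,v_2,v_3,v_4)$, and let $r=2k\ge4$. There are $x,y$ with $d(x,y)\ge2r-6$ such that $\xi(x,y;r)$ contains two noncommuting elements.
\end{prop}
\begin{proof}
The elements $e=v_4v_1$ and $f=v_4v_1^2$ freely generate a free group, and each moves $x=v_2$ by at most $2$. Put $h=e^{k-2}f$, $g=he$, $w=he^{k-2}$ and $y=w.x$. Then $w^{-1}hw=fe^{k-2}$ and $w^{-1}gw=efe^{k-2}$. So $g$ and $h$ lie in $\xi(x,y;r)$, and they do not commute. The word $w$ consists of $4k-6$ alternating powers of $v_4$ and $v_1$. No star contains both of these vertices, and $v_4\notin\st(v_2)$. So Lemma~\ref{l:timing}(1) gives $d(x,y)\ge4k-6$.
\end{proof}

\subsection{Failure of the optimal bound at the optimal threshold}
At distance $r+3$, two commuting families of partial translations can coexist. This makes the quasi-stabilizer quadratically large in $n$.

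\begin{prop}\label{p:both}
For each $k\ge2$, there are a graph $\Gamma$ with $n=4k+4$ vertices and $x,y$ with $d(x,y)\ge13$ and $|\xi(x,y;10)|\ge k^2$. For $k\ge41$, this exceeds $10(n-3)+1$.
\end{prop}
\begin{proof}
Let $S=\{s_1,\ldots,s_k\}$, with $s_i$ adjacent to $s_j$ when $|i-j|\ge2$. Put $f=s_1\cdots s_k$ and $\bar f=s_k\cdots s_1$. We first find distinct elements $u_1,\ldots,u_k\in\form S$ with
\[u_jfu_j^{-1}=\bar f,\qquad s_j\notin\supp(u_j).\]
A product $e$ of $s_1,\ldots,s_k$ in some order is determined by recording, for each $i<k$, which of $s_i,s_{i+1}$ comes first. If $s_i$ does, then $e=e'e''$, where $e'$ uses $s_1,\ldots,s_i$ and $e''$ uses the rest. Conjugating by $(e')^{-1}$ or by $e''$ gives $e''e'$, which has only this comparison reversed. Starting from $f$, reverse the comparisons one at a time, using $(e')^{-1}$ when $i<j$ and $e''$ when $i\ge j$. The resulting conjugator $u_j$ avoids $s_j$, and the exponent sum of $s_1$ in it is $1-j$.

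Add a set $C=\{c_1,\ldots,c_k\}$, with $c_j$ adjacent to $S\setminus\{s_j\}$. Take two copies $S_1\cup C_1$ and $S_2\cup C_2$ of this graph, and add all edges between $S_1$ and $S_2$ and all edges between $C_1$ and $C_2$. Finally, add a path $(x',x_0,y_0,y')$, and join $x_0$ to all of $C_2$ and $y_0$ to all of $C_1$. This is $\Gamma$. Write $f_i,\bar f_i,u_{i,j},c_{i,j}$ for the objects in the $i$th copy, and put
\[F=(f_1f_2)^{6k},\qquad\bar F=(\bar f_1\bar f_2)^{6k},\qquad w=Fx'y'\bar F,\qquad x=x_0,\qquad y=w.y_0.\]

For $u=u_{1,j}u_{2,j'}$, let $g=Fx'y'u$. Since $uF=\bar Fu$, we have $w^{-1}gw=ux'y'\bar F$. These two words have timings along the respective closed paths
\begin{gather*}
(x_0,C_2,S_2,S_1,S_2,C_2,x_0,y_0,c_{1,j},c_{2,j'},x_0),\\
(y_0,c_{1,j},c_{2,j'},x_0,y_0,C_1,S_1,S_2,S_1,C_1,y_0),
\end{gather*}
where a set stands for a suitable vertex in it. Both paths have length $10$, so all $k^2$ elements $g$ lie in $\xi(x,y;10)$.

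Suppose that $d(x,y)=m\le12$. Then $w$ has a timing along a path $(v_0,\ldots,v_m)$ from $x_0$ to $y_0$. Let $i\le i'$ be the times of $x'$ and $y'$. We have $v_i\in\{x_0,x'\}$ and $v_{i'}\in\{y_0,y'\}$, so $i<i'$. All letters of $F$ lie below $x'$, and hence $f_2^{6k}\in Z_{v_0}\cdots Z_{v_i}$. Apply Lemma~\ref{l:tree} to the path in $\opp$ spanned by $S_2$. As $6k>6(k-1)$, one of $v_0,\ldots,v_i$ has a star containing $S_2$, and so lies in $S_1$. The distance in $\Gamma$ from $\{x_0,x'\}$ to $S_1$ is $3$, so $i\ge6$. Symmetrically, $m-i'\ge6$. Thus $m\ge13$, a contradiction.
\end{proof}

\section{Denominators of translation lengths}
We conclude with the analogue of Bowditch's rationality theorem. As in \cite{Del,Bow,BSS,Gen}, the strategy is to make geodesics pass through the translates of a set of bounded size. To find such a set without any hypothesis on $\Gamma$, we choose each timing greedily and observe that a greedy timing remembers only a bounded amount of its past.

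\begin{lem}\label{l:slice}
Let $g$ be cyclically reduced and loxodromic, and let $v\in V(\Gamma)$. There is a set $\Sigma$ of at most $n^44^n$ vertices of $\gex$ such that for each $m\ge3$, some $z_1,\ldots,z_{m-1}\in\Sigma$ satisfy
\[\sum_{j=1}^{m-2}d(z_j,g.z_{j+1})\le d(v,g^m.v).\]
\end{lem}
\begin{proof}
Put $P_j=\HH(1,g^j)$ and $P_\infty=\bigcup_{j\ge1}P_j$. By (W2), each $P_j$ is a lower set of $P_\infty$, with complement $g^jP_\infty$. Let $v_0,\ldots,v_L$ be the labels of a geodesic from $v$ to $g^m.v$. Define $t$ on $P_\infty$ recursively: $t(H)$ is the least $i\in\{0,\ldots,L\}$ such that $\lambda(H)\in\st(v_i)$ and $i\ge t(K)$ for all $K<H$. If there is no such $i$, put $t(H)=\infty$.

By induction, $t$ is bounded on $P_m$ by the timing of the geodesic, and so it is itself a timing of $P_m$. Lemma~\ref{l:timing}(2) gives a geodesic whose vertex of index $t(H)$ is met by $H$. Consequently,
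\begin{equation}\label{e:three}
|t(H)-t(K)|\le3\quad\text{for transverse }H,K\in P_m.
\end{equation}
The same lemma gives $d(v,H)\le t(H)+1$ on $P_\infty$. Since $g$ is loxodromic and $P_\infty=\bigcup_{j\ge0}g^jP_1$, each set $\{t\le i\}$ with $i\le L$ is finite. It therefore equals $\HH(1,q_i)$ for a vertex $q_i$, and the vertices $q_i.v_i$ form a path. For $1\le j<m$, put
\[i_j=\max_{P_j}t,\qquad z_j=g^{-j}q_{i_j}.v_{i_j}.\]
Then $d(z_j,g.z_{j+1})\le i_{j+1}-i_j$, which gives the required inequality.

It remains to bound the number of possible $z_j$, over all $j$ and $m$. A minimal member $H$ of $g^jP_\infty$ lies in $P_{j+1}\subseteq P_m$, and each member of $P_j$ is below $H$ or transverse to it. So \eqref{e:three} gives $t\ge i_j-3$ on $g^jP_\infty$. For $s\in V(\Gamma)$, put
\[e(s)=\max\bigl(\{-3\}\cup\{t(K)-i_j:K\in P_j,\ \lambda(K)=s\}\bigr)\in\{-3,-2,-1,0\}.\]
Write $t'(H)=t(g^jH)-i_j$ for $H\in P_\infty$. The order is generated by pairs with dependent labels. So $t'(H)$ is the least $i$ such that
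\begin{itemize}
\item $\lambda(H)\in\st(v_{i_j+i})$,
\item $i\ge t'(K)$ for all $K<H$ in $P_\infty$, and
\item $i\ge e(s)$ for all $s$ such that $s$ and $\lambda(H)$ are dependent.
\end{itemize}
Here we set $v_i=v_0$ for $i<0$; the last condition ensures that these terms are never used. By recursion, the set $\{t'\le0\}=\HH(1,g^{-j}q_{i_j})$ is determined by the function $e$ and the four labels $v_{i_j-3},\ldots,v_{i_j}$. Hence so is $z_j$, and there are at most $n^44^n$ possibilities.
\end{proof}

\begin{thm}\label{t:denom}
The translation length of each element of $\aga$ on $\gex$ is a rational number with denominator at most $n^44^n$. In particular, the translation lengths have a common denominator depending only on $n$.
\end{thm}
\begin{proof}
We may assume that $g$ is cyclically reduced and loxodromic. Consider the complete directed graph on $\Sigma$, including loops, and give the edge $(z,z')$ the weight $d(z,g.z')$. Let $\mu$ be the least mean weight of a simple directed cycle. This is a rational number with denominator at most $|\Sigma|$.

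A cycle through $z$ with $k$ edges and mean weight $\mu$ gives $d(z,g^k.z)\le k\mu$, so $\tau(g)\le\mu$. Conversely, any walk decomposes into simple cycles and fewer than $|\Sigma|$ further edges. So Lemma~\ref{l:slice} gives $d(v,g^m.v)\ge(m-2-|\Sigma|)\mu$ for all $m\ge3$, and $\tau(g)\ge\mu$.
\end{proof}

\end{document}
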